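\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\FF}{\mathbf{F}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CALB}{\mathcal{B}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Dihedral rack and quandle cohomology\\ from two exact sequences.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

We give an elementary proof of the theorem of Clauwens \cite{clauwens}
which describes the rack and quandle (co)homology of a dihedral quandle
of odd prime order, including the products and the integral groups.

Modulo $p$ and up to a shift, the rack complex is a direct summand of a
differential graded algebra, and the complementary summand is contractible.
Inserting this fact into two exact sequences produces explicit cycles,
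and shows at the same time which of their products form a basis of homology.
The rest of the structure is read off from these cycles.

\section{Introduction.}

\subsection{The dihedral quandle.}

Throughout, $p$ is an odd prime and $\FF$ is the field with $p$ elements.

\begin{definition}
The \emph{dihedral quandle} $X=R_p$ is the set $\ZZ/(p)$ with the operation $a*b=2b-a$.
We write $h_b$ for the reflection $a\mapsto a*b$ and $\gamma$ for the translation $a\mapsto a+1$.
The dihedral group $G$ generated by $\gamma$ and $h=h_0$ acts on $X$ from the right,
and $h_ag=gh_{ag}$ for $g\in G$.
\end{definition}

\subsection{Complexes and operators.}

For a right $G$-set $Y$ let $C_n(Y;X)$ be the free abelian group on $Y\times X^n$, with
\begin{equation}
\label{bdry}
\begin{split}
\partial(y;a_1,\dots,a_n)=\sum_{i=1}^n(-1)^i\bigl(&(y;a_1,\dots,a_{i-1},a_{i+1},\dots,a_n)\\
&-(yh_{a_i};a_1*a_i,\dots,a_{i-1}*a_i,a_{i+1},\dots,a_n)\bigr).
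\end{split}
\end{equation}
This is the cellular complex of a space $B(Y;X)$ which has an $n$-cube for each generator,
with faces as in (\ref{bdry}); see \cite{frs}.
Let $\bar C(Y;X)$ be the quotient by the generators having $a_i=a_{i+1}$ for some $i$.
If $Y$ is a point these two complexes are the rack complex $C^R(X)$
and the quandle complex $C^Q(X)$ of \cite{cjkls},
with homology $H^R_*(X)$ and $H^Q_*(X)$.

The following constructions are those of \cite{clauwens}.
The space $M=B(G;X)$ is a monoid: one concatenates the coordinates of two cubes
and multiplies their labels by the rule
\begin{equation}
\label{prod}
(g;a_1,\dots,a_m)(g';b_1,\dots,b_n)=(gg';a_1g',\dots,a_mg',b_1,\dots,b_n).
\end{equation}
So $H=H_*(M;\FF)$ is a graded cocommutative bialgebra, with dual $H^*=H^*(M;\FF)$.
Let $\pi\colon C(X;X)\to C^R(X)$ forget the first entry, and put
\begin{equation}
\begin{split}
D(y;a_1,\dots,a_n)&=(-1)^n(y;y,a_1,\dots,a_n),\\
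P(y;a_1,\dots,a_n)&=(-1)^{n-1}(a_1;a_2,\dots,a_n),
\end{split}
\end{equation}
with $P=0$ in degree $0$.
The first two faces of $(y;y,a_1,\dots,a_n)$ cancel, so $D$ commutes with $\partial$.
The map $\pi D\colon C_n(X;X)\to C^R_{n+1}(X)$ is bijective, and $\partial$ vanishes on $C^R_1(X)$. Hence
\begin{equation}
\label{shift}
H_n(X;X)\cong H^R_{n+1}(X)\qquad(n\geq0).
\end{equation}
In positive degrees $P=(\pi D)^{-1}\pi$, so $P$ also commutes with $\partial$, and $PD=1$.

\subsection{Earlier work.}

The following results are closest to this paper.
\begin{itemize}
\item
Niebrzydowski and Przytycki \cite{np} conjectured that $p$ annihilates the torsion of $H^R_*(R_p)$,
and that the quandle homology is given by a `delayed Fibonacci sequence'.
\item
Clauwens \cite{clauwens} proved this and found the multiplicative structure.
He obtains the additive structure by induction in a Serre spectral sequence.
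The products require a triangular pairing between monomials, and
a Pontrjagin--Thomas operation to show that the powers of the generator of degree $2$ are nonzero.
\item
Nosaka \cite{nosaka1} computed the integral quandle homology of all Alexander quandles
of prime order, and gave generating cocycles.
The introduction of \cite{nosaka2} also reports a computation for dihedral quandles by Ishikawa,
using another spectral sequence.
\item
In \cite{nosaka2} Nosaka identifies $M$, localized at $p$,
with the loop space of the localization of $S^2\vee BG^\wedge_p$.
This holds for a large class of quandles, and it gives the cup product on rack cohomology
as a shuffle product; see also \cite{nosaka3}.
The proof uses a comparison with a simplicial group, delooping, localization and completion,
after which one still needs the homology of $\Omega BG^\wedge_p$.
That algebra is described by Benson and Greenlees \cite{bg}, with its exceptional relation for $p=3$.
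\item
The bound on the torsion has direct proofs of its own \cite{nosaka1,py,sf}.
Our proposition \ref{torsion} follows the plan of Saki and Faghihi \cite{sf},
using the averaging homotopy of \cite{eg,ln}.
\item
The description of the chains on $M$ as a differential bialgebra generated by vertices and edges
is taken from \cite{fg,cflm}.
Making an idempotent a boundary is the idea of Drinfeld's quotient \cite{drinfeld}.
For its connection with $\Omega BG^\wedge_p$ and with Benson's squeezed resolutions,
which suggested our approach, see \cite{benson,cl}.
A nilpotent generator of the group algebra like our $z$ is used in \cite{bg}.
\end{itemize}

\subsection{The result.}

Call a word in the letters $r,s,t$ \emph{admissible} if it contains neither $ts$ nor $tt$.
The empty word is allowed.
Cup products are written by juxtaposition.
An operator $R$ of degree $1$ on $H^*$ is a \emph{Rota--Baxter operator} if
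\begin{equation}
\label{rb}
RU\cdot RV=R(U\cdot RV)+(-1)^{k+1}R(RU\cdot V)\qquad(U\in H^k).
\end{equation}
The map $G\to X$ given by $g\mapsto0g$ induces an isomorphism $H\cong H_*(X;X;\FF)$
(proposition \ref{contract}).
Thus $H_n\cong H^R_{n+1}(X;\FF)$, and $P$ and $D$ act on $H$.
Their transposes on $H^*$ get the same names.
We put $\Lambda=P1\in H^1$ and $QU=PU-\Lambda U$.

\begin{theorem}
\label{main}
Let $X=R_p$.
\begin{enumerate}
\item
The algebra $H$ has primitive generators $r,s,t$ of degrees $1,2,3$, with defining relations
\begin{equation}
\label{rel}
st=ts,\qquad t^2=\begin{cases}0&\text{if }p>3,\\ s^3&\text{if }p=3.\end{cases}
\end{equation}
The admissible words form a basis.
\item
There are classes $A_m\in H^{2m}$ and $B\in H^3$ with $A_0=1$,
$A_iA_j=\binom{i+j}{i}A_{i+j}$ and $B^2=0$ such that the classes
\begin{equation}
\label{pbasis}
b_0P(b_1P(\cdots P(b_k)\cdots)),\qquad k\geq0,\quad b_i\in\CALB=\{A_m,A_mB\mid m\geq0\},
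\end{equation}
form a basis of $H^*$.
Moreover $P$ is a Rota--Baxter operator.
\item
The Bockstein operator satisfies $\beta r=\beta s=0$ and $\beta t=s$.
One has $H^R_n(X)\cong\ZZ\oplus(\ZZ/(p))^{\tau_n}$, where
$\sum\tau_nq^n=q^3/\bigl((1-q^2)((1-q)^2-q^3)\bigr)$.
\item
The natural map $H\to H^Q_{*+1}(X;\FF)$ is onto, with kernel $rH+Hr^2H$.
Its transpose identifies $H_Q^{*+1}(X;\FF)$ with a subalgebra of $H^*$ which is stable under $Q$
and has the basis
\begin{equation}
\label{qbasis}
b_0Q(b_1Q(\cdots Q(b_k)\cdots)),\qquad k\geq0,\quad b_i\in\CALB,\quad b_1,\dots,b_k\neq1.
\end{equation}
Moreover $Q$ is a Rota--Baxter operator and $Q^2=0$.
\item
One has $H^Q_1(X)\cong\ZZ$ and $H^Q_n(X)\cong(\ZZ/(p))^{\phi_n}$ for $n\geq2$,
where $\phi_1=\phi_2=0$, $\phi_3=1$ and $\phi_n=\phi_{n-1}+\phi_{n-3}$.
\end{enumerate}
\end{theorem}

This is the main result of \cite{clauwens}, with one amendment.
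The introduction of that paper states $t^2=0$ for all $p$,
while for $p=3$ its text proves $t^2=cs^3$ and leaves $c$ undetermined.
We find $c=1$, as one expects from \cite{nosaka2} and \cite{bg}.

Our contribution is the proof.
It uses no spectral sequence, no classifying space or loop space model,
and no cohomology operation beyond those in the statement.
None of the results listed above is assumed.
We need only long exact sequences, the K\"unneth and universal coefficient theorems,
and the standard properties of the cup product and the Bockstein operator.

\subsection{Organization.}

In $\S2$ we set up the chain algebra.
The central step is $\S3$, where we find the basis of $H$.
The relations are proved in $\S4$ and the cup products are computed in $\S5$.
Integral rack homology is treated in $\S6$, and quandle (co)homology in $\S7$.

\section{The chain algebra of the monoid.}

In this section the coefficient ring $\mathbf k$ is $\ZZ$ or $\FF$.

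\subsection{Vertices and edges.}

Let $E=C(G;X;\mathbf k)$, with the product (\ref{prod}).
Then $E_0=\mathbf kG$. Writing $x_a=(1;a)$ we have $(g;a_1,\dots,a_n)=gx_{a_1}\cdots x_{a_n}$ and
\begin{equation}
x_ag=gx_{ag},\qquad \partial x_a=h_a-1.
\end{equation}
Formula (\ref{bdry}) says precisely that $\partial$ is a graded derivation.
The complex $\bar E=\bar C(G;X;\mathbf k)$ is the quotient of $E$ by the ideal generated by the $x_a^2$.
Both $E$ and $\bar E$ are free as left $\mathbf kG$-modules, and
\begin{equation}
\label{tensor}
C(Y;X;\mathbf k)=\mathbf kY\otimes_{\mathbf kG}E,\qquad
\bar C(Y;X;\mathbf k)=\mathbf kY\otimes_{\mathbf kG}\bar E.
\end{equation}
Let $\mathbf k[\rho]$ be the polynomial algebra on a generator of degree $1$, with zero differential.
The rules $g\mapsto1$ and $x_a\mapsto\rho$ define a map of differential algebras
$\epsilon\colon E\to\mathbf k[\rho]$.

\begin{proposition}
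\label{diag}
The coproduct of $H$ is induced by the algebra map $\Delta\colon E\to E\otimes E$ with
$\Delta g=g\otimes g$ and $\Delta x_a=1\otimes x_a+x_a\otimes h_a$.
\end{proposition}

\begin{proof}
Deform the diagonal of the unit square, keeping its endpoints fixed,
into the edge path through $(0,0)$, $(0,1)$ and $(1,1)$.
Do this in every coordinate of every cube of $M$.
Since the endpoints are fixed this respects the face identifications.
It deforms the diagonal $M\to M\times M$ into a cellular homomorphism of monoids,
which has the stated effect on vertices and edges.
\end{proof}

We use the usual signs in tensor products.
In particular, if $\Delta c=\sum c'\otimes c''$ then
$(UV)(c)=(-1)^{|U||V|}\sum U(c')V(c'')$, as in \cite{clauwens}.

\subsection{A splitting.}

Inside $C(X;X;\mathbf k)$ consider the subcomplexes
\begin{equation}
K=\ker\pi,\qquad L_+=\operatorname{im}D,\qquad L=\mathbf k\cdot(0;)\oplus L_+.
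\end{equation}
Define $\bar K$, $\bar L_+$ and $\bar L$ inside $\bar C(X;X;\mathbf k)$ in the same way.

\begin{proposition}
\label{split}
The map $\pi$ restricts to isomorphisms $L\cong C^R(X;\mathbf k)$ and $\bar L\cong C^Q(X;\mathbf k)$, so that
\begin{equation}
C(X;X;\mathbf k)=L\oplus K,\qquad \bar C(X;X;\mathbf k)=\bar L\oplus\bar K.
\end{equation}
The map $D$ gives isomorphisms $L\oplus K\to L_+$ and
$\mathbf k\cdot(0;)\oplus\bar K\to\bar L_+$ of degree $1$.
\end{proposition}

\begin{proof}
The complex $L_+$ has as a basis the generators $(y;a_1,\dots,a_n)$ with $n\geq1$ and $y=a_1$,
and $\bar L_+$ has as a basis those which moreover have $a_i\neq a_{i+1}$ for all $i$.
So in both cases $\pi$ is a bijection on bases.
On $C(X;X;\mathbf k)$ the map $D$ is injective.
On $\bar C(X;X;\mathbf k)$ it kills the basis elements with $y=a_1$
and sends the others, up to sign, to distinct basis elements. So there its kernel is $\bar L_+$.
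\end{proof}

\section{The key exact sequences.}

\subsection{A contractible summand.}

From here until $\S6$ the coefficients are $\FF$.
Define elements of $E$ by
\begin{equation}
e=\tfrac12(1+h),\qquad f=\tfrac12(1-h),\qquad
r=ex_0,\qquad u=-\tfrac12fx_0,\qquad z=\gamma-\gamma^{-1}.
\end{equation}
The complementary idempotents $e$ and $f$ commute with $x_0$, and $hz=-zh$. Therefore
\begin{equation}
\label{rules}
\partial r=0,\qquad\partial u=f,\qquad fu=uf=u,\qquad ez=zf,\qquad fz=ze.
\end{equation}
Since $z=\gamma^{-1}(\gamma^2-1)$ generates the augmentation ideal of $\FF\langle\gamma\rangle$,
we have $\FF\langle\gamma\rangle=\FF[z]/(z^p)$.
As $E$ is free over this ring,
\begin{equation}
\label{free}
\{c\in E\mid z^ic=0\}=z^{p-i}E\qquad(0\leq i\leq p).
\end{equation}

The right $G$-module $\FF X$ is isomorphic to $e\FF G$ by $0g\mapsto eg$.
The elements with coefficient sum zero correspond to $ez\FF G$.
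By (\ref{tensor}) we may thus identify
\begin{equation}
\label{ident}
C(X;X;\FF)=eE,\qquad(0;)=e,\qquad K=ezE=zfE,\qquad Dc=(-1)^{|c|}rc.
\end{equation}
The last formula holds because $x_0g=gx_{0g}$.

\begin{proposition}
\label{contract}
The complex $fE$ is contracted by left multiplication by $u$.
Consequently the map $E\to C(X;X;\FF)$ induced by $g\mapsto0g$ is an isomorphism on homology.
\end{proposition}

\begin{proof}
For $c\in fE$ we have $\partial(uc)+u\partial c=fc=c$.
The map in question is the projection of $E=eE\oplus fE$ onto $eE$.
\end{proof}

So $H=H_*(eE)=H_*(L)\oplus H_*(K)$, and $e$ represents the unit.

\subsection{The basis of homology.}

\begin{definition}
Put
\begin{equation}
s=zuz^{p-1}uz,\qquad v=zuz^{p-2},\qquad t=sv.
\end{equation}
\end{definition}
These elements lie in $K$ and in $eEe$.
From (\ref{rules}) and $z^p=0$ we get
\begin{equation}
\partial s=z^puz-zuz^p=0,\qquad\partial v=z^{p-1}e,\qquad\partial t=sz^{p-1}e=0.
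\end{equation}
We also write $r,s,t$ for the homology classes of these cycles.

\begin{proposition}
\label{key}
For every $n$ the map
\begin{equation}
H_{n-2}(eE)\oplus H_{n-3}(L)\to H_n(K),\qquad(a,c)\mapsto sa+tc
\end{equation}
is an isomorphism.
The same holds with $\bar E,\bar L,\bar K$ in place of $E,L,K$.
\end{proposition}

\begin{proof}
By (\ref{rules}) and (\ref{free}), left multiplication by powers of $z$
gives exact sequences of complexes
\begin{gather}
0\longrightarrow zeE\longrightarrow fE\xrightarrow{\;z^{p-1}\;}fE\xrightarrow{\;z\;}K\longrightarrow0,
\label{seq1}\\
0\longrightarrow L\xrightarrow{\;z^{p-1}\;}eE\xrightarrow{\;z\;}zeE\longrightarrow0.
\label{seq2}
\end{gather}
In (\ref{seq2}) we have used that $L$ is a complement to $K$,
which is the kernel of $z^{p-1}$ on $eE$.

Cut (\ref{seq1}) into two short exact sequences.
Their middle terms are contracted by $u$, so both connecting maps are isomorphisms,
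with inverses $c\mapsto z^{p-1}uc$ and $c\mapsto zuc$.
Thus left multiplication by $zuz^{p-1}u$ is an isomorphism $H_{n-2}(zeE)\to H_n(K)$.

If $c$ is a cycle of $L$ then $z^{p-1}c=\partial(vc)$.
So the connecting map of (\ref{seq2}) is onto, with section $c\mapsto zvc$.
Hence $(a,c)\mapsto za+zvc$ is an isomorphism
$H_{n-2}(eE)\oplus H_{n-3}(L)\to H_{n-2}(zeE)$.
The composite of the two isomorphisms is the stated map.

We have used only (\ref{rules}), (\ref{free}), (\ref{ident}) and the direct sum in proposition \ref{split}.
All of these hold for $\bar E$ as well, for the same reasons.
\end{proof}

\begin{theorem}
\label{words}
The admissible words form a basis of $H$.
Those beginning with $s$ or $t$ form a basis of $H_*(K)$, and the others form a basis of $H_*(L)$.
\end{theorem}

\begin{proof}
By propositions \ref{split} and \ref{key},
\begin{equation}
\label{rec}
H_*(L)=\FF\oplus rH,\qquad H_*(K)=sH\oplus tH_*(L),
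\end{equation}
where each of the three left multiplications is injective.
In an admissible word, an initial $r$ or $s$ can be followed by any admissible word,
and an initial $t$ by exactly those which are empty or begin with $r$.
So the claim follows by induction on the degree.
\end{proof}

\section{The product structure.}

\begin{proposition}
\label{relations}
The relations (\ref{rel}) hold in $H$, and they are defining relations.
\end{proposition}

\begin{proof}
Let $w=zuz^{p-3}uz$, so that $\partial w=z^{p-2}uz-v$.
Directly from the definitions,
\begin{equation}
s\cdot z^{p-2}uz=zuz^{p-1}uz^{p-1}uz=vs,\qquad v^2=sz^{p-3}.
\end{equation}
Hence $\partial(sw)=vs-sv$, and the class $t$ is represented by $vs$ as well as by $sv$.
Therefore $svs$ represents both $st$ and $ts$.
Likewise $t^2$ is represented by $sv\cdot vs=s^2z^{p-3}s$.
This is $s^3$ if $p=3$. It is a boundary if $p>3$, because $z=\partial(zu+uz)$.

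The relations rewrite any word as an admissible word or as zero.
By theorem \ref{words} there are no further relations.
\end{proof}

\section{The cup product structure.}

\subsection{The generators are primitive.}

\begin{proposition}
\label{prim}
The classes $r,s,t$ are primitive.
\end{proposition}

\begin{proof}
For $r$ this is clear, since $H_0=\FF$.
Consider the algebra map
\begin{equation}
\Theta=(1\otimes\epsilon)\Delta\colon E\to E\otimes\FF[\rho]/(\rho^2).
\end{equation}
By proposition \ref{diag} it fixes $G$ and sends $x_0$ to $x_0+\rho$,
so it sends $u$ to $u-\frac12\rho f$.
Since $\partial$ is a derivation, $c\mapsto c-\frac12\rho\,\partial c$ is also an algebra map.
The two maps agree on $G$ and on $u$, and hence on the cycles $s$ and $t$.
Thus $\Theta s=s$ and $\Theta t=t$.

Now $H_1=\FF r$ and $\epsilon r=\rho$.
So $\Delta s$ has no component in $H_1\otimes H_1$, and $\Delta t$ has none in $H_2\otimes H_1$.
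By cocommutativity $\Delta t$ has none in $H_1\otimes H_2$ either.
\end{proof}

This completes the proof of part 1 of theorem \ref{main}.

\begin{proposition}
\label{rota}
On $H^*$ one has $DP=1$ and $D(UV)=DU\cdot V+(-1)^{|U|}U\cdot DV$.
The operator $P$ is a Rota--Baxter operator.
\end{proposition}

\begin{proof}
The first formula is the transpose of $PD=1$.
By (\ref{ident}) the second is the transpose of $\Delta(rc)=(r\otimes1+1\otimes r)\Delta c$.
The image of $P$ on $H^*$ is $\pi^*H_R^{>0}(X;\FF)$.
This is closed under products, as $\pi$ comes from a map of spaces.
So $PU\cdot PV=PW$ for some $W$.
Applying $D$ gives $W=U\cdot PV+(-1)^{|U|+1}PU\cdot V$.
\end{proof}

\subsection{The basis of cohomology.}

The ideal $HrH$ is spanned by the admissible words containing $r$.
Since $r$ is primitive, the projection $\nu\colon H\to N=H/HrH$ is a map of bialgebras.
The words $s^m$ and $s^mt$ form a basis of $N$.
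We regard the dual $N^*$ as a subalgebra of $H^*$,
and let $A_m$ and $B$ be the elements of the dual basis belonging to $s^m$ and $t$.
We have
\begin{equation}
\Delta(s^m)=\sum_{i+j=m}\binom mi s^i\otimes s^j,\qquad
\Delta(s^mt)=\Delta(s^m)(t\otimes1+1\otimes t).
\end{equation}
So $A_iA_j=\binom{i+j}iA_{i+j}$, and $A_mB$ is dual to $s^mt$.
Thus $\CALB$ is a basis of $N^*$.
Also $B^2=0$, because $B$ has odd degree.

The next proof is a standard argument with Hopf algebras; compare \cite{mm}.

\begin{proposition}
\label{cobasis}
The cup product $N^*\otimes(\FF\oplus PH^*)\to H^*$ is an isomorphism.
\end{proposition}

\begin{proof}
The map $\pi^*$ identifies $H^*_R(X;\FF)$ with $\FF\oplus PH^*$.
So the map in question is the transpose of
\begin{equation}
\Phi=(\nu\otimes\pi)\Delta\colon H\to N\otimes H^R_*(X;\FF).
\end{equation}
Since $s$ and $t$ are primitive and $\pi$ kills $sH+tH\subset H_*(K)$, we have
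$\Phi(sc)=(s\otimes1)\Phi c$ and $\Phi(tc)=(t\otimes1)\Phi c$.
So the image of $\Phi$ is a left $N$-submodule.
For $c\in H_n$ we have $\Phi c\equiv1\otimes\pi c$ modulo $N\otimes H^R_{<n}(X;\FF)$.
As $\pi$ is onto, induction on $n$ shows that $\Phi$ is onto.

Every admissible word is uniquely the product of a word $s^m$ or $s^mt$
and an admissible word which is empty or begins with $r$, and all such products are admissible.
By theorem \ref{words} the source and target of $\Phi$ therefore have
the same finite dimension in each degree.
\end{proof}

Since $P$ is injective, induction on the degree shows that the classes (\ref{pbasis}) form a basis.
This proves part 2.

\begin{remark}
The coproduct $\mu$ of $H^*$ is the transpose of the multiplication of words.
So $B$ is primitive, and $\mu A_m=\sum_{i+j=m}A_i\otimes A_j$ for $p>3$.
For $p=3$ the relation $t^2=s^3$ contributes the extra term $-\sum_{i+j=m-3}A_iB\otimes A_jB$.
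\end{remark}

\section{Integral homology.}

\begin{proposition}
\label{torsion}
The integral homology groups of $K$ and of $\bar K$ are annihilated by $p$.
\end{proposition}

\begin{proof}
Take coefficients in $\ZZ$.
The element $\xi=\sum_ax_a$ commutes with $G$, and $\partial\xi=\sum_ah_a-p$.
So $y\otimes c\mapsto y\otimes\xi c$ is well defined on $\ZZ X\otimes_{\ZZ G}E$,
and it is a homotopy between multiplication by $p$ and the map
$y\otimes c\mapsto\sum_a(y*a)\otimes c$.
Since $a\mapsto y*a$ is a bijection, the sum $\sum_a(y*a)\in\ZZ X$ does not depend on $y$.
Hence the latter map vanishes on the direct summand $K$.
The same proof applies to $\bar K$.
\end{proof}

By (\ref{shift}) and proposition \ref{split} we have
$H^R_{n+1}(X)\cong H^R_n(X)\oplus H_n(K;\ZZ)$.
Starting from $H^R_0(X)=\ZZ$ we get $H^R_n(X)\cong\ZZ\oplus(\ZZ/(p))^{\tau_n}$ for some $\tau_n$.
Let $\kappa$ and $\ell$ be the Poincar\'e series of $K$ and $L$ over $\FF$.
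By (\ref{rec}),
\begin{equation}
\kappa=q^2(\kappa+\ell)+q^3\ell,\qquad\ell=1+q(\kappa+\ell).
\end{equation}
The first equation reduces to $(1-q)\kappa=q^2\ell$, and then $\ell=(1-q)/((1-q)^2-q^3)$.
The universal coefficient theorem says that $\ell=1/(1-q)+(1+q)\sum\tau_nq^n$.
This gives the series in part 3.

\begin{proposition}
One has $\beta r=\beta s=0$ and $\beta t=\lambda s$ with $\lambda\neq0$.
\end{proposition}

\begin{proof}
We have just seen that $H_n(X;X)$ is $\ZZ$, $\ZZ$ and $\ZZ\oplus\ZZ/(p)$ for $n=0,1,2$.
So $\beta$ vanishes on $H_1$ and $H_2$, but not on $H_3$.
Being a derivation it kills $r^3$, $rs$ and $sr$, and so $\beta t\neq0$.
Finally $\epsilon\beta=0$, because $\epsilon$ is defined over $\ZZ$ and its target has zero differential.
Since $\epsilon(r^2)=\rho^2$ and $\epsilon s=0$, the class $\beta t$ is a multiple of $s$.
\end{proof}

We replace $t$ by $\lambda^{-1}t$ and $B$ by $\lambda B$.
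This does not affect parts 1 and 2, since $\lambda^2=1$ if $p=3$.
Part 3 is now proved.

\begin{remark}
The transpose of $\beta$ sends $A_m$ to $A_{m-1}B$ for $m\geq1$, and it kills $B$.
It commutes with $P$, which is a chain map over $\ZZ$.
With the Leibniz rule this determines it on $H^*$.
\end{remark}

\section{Quandle homology and cohomology.}

\subsection{The quandle homology groups.}

\begin{proposition}
\label{qhom}
The map $H\to H^Q_{*+1}(X;\FF)$ is onto, with kernel $J=rH+Hr^2H$.
The admissible words which neither begin with $r$ nor contain $rr$ map to a basis.
\end{proposition}

\begin{proof}
With coefficients in $\FF$, propositions \ref{split} and \ref{key} give
\begin{equation}
\label{qrec}
H_*(\bar L)=\FF\oplus r\bigl(\FF\oplus H_*(\bar K)\bigr),\qquad
H_*(\bar K)=sH_*(\bar L\oplus\bar K)\oplus tH_*(\bar L),
\end{equation}
again with injective left multiplications.
By induction on the degree, the admissible words not containing $rr$ form a basis of $H_*(e\bar E)$,
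and those among them which begin with $r$ form a basis of $H_*(\bar L_+)\cong H^Q_{>0}(X;\FF)$.
Under this isomorphism the map in question sends a word $W$ to $\pm rW$.
If $rW$ contains $rr$ this is zero, since $r^2=ex_0^2=0$ in $\bar E$.
The admissible words $W$ for which this happens span $J$,
and the others go to the basis just found.
\end{proof}

Let $\bar\kappa$ and $\bar\ell$ be the Poincar\'e series of $\bar K$ and $\bar L$ over $\FF$.
From (\ref{qrec}) we get $(1-q)\bar\kappa=q^2\bar\ell$ and $\bar\ell=1+q+q\bar\kappa$,
so that $\bar\kappa=q^2(1+q)/(1-q-q^3)$.
By proposition \ref{torsion} the groups $H_n(\bar K;\ZZ)$ are vector spaces over $\FF$.
The universal coefficient theorem gives
\begin{equation}
\sum_n\dim H_n(\bar K;\ZZ)\,q^{n+1}=\frac{q\bar\kappa}{1+q}=\frac{q^3}{1-q-q^3}=\sum_n\phi_nq^n.
\end{equation}
By proposition \ref{split} the group $H^Q_{n+1}(X)$ is the $n$-th homology group of
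$\ZZ\cdot(0;)\oplus\bar K$. This proves part 5.

\subsection{The operator $Q$.}

By proposition \ref{qhom} we may identify $H_Q^{*+1}(X;\FF)$ with the annihilator $J^\perp\subset H^*$.
It contains $N^*$, because $J\subset HrH$.
We have $\Lambda^2=0$ since $\Lambda$ has odd degree, and (\ref{rb}) for $P$ with $U=1$ reads
\begin{equation}
\label{lam}
\Lambda\cdot PV=P^2V-P(\Lambda V).
\end{equation}

\begin{proposition}
The operator $Q$ is a Rota--Baxter operator with $Q^2=0$.
The subspace $J^\perp$ is a subalgebra and is stable under $Q$.
\end{proposition}

\begin{proof}
By (\ref{lam}) we have $Q^2V=P^2V-P(\Lambda V)-\Lambda\cdot PV=0$.
Next
\begin{equation}
\begin{split}
QU\cdot QV&=PU\cdot PV-PU\cdot\Lambda V-\Lambda U\cdot PV,\\
Q(U\cdot QV)&=P(U\cdot PV)-P(U\Lambda V)-\Lambda U\cdot PV,\\
Q(QU\cdot V)&=P(PU\cdot V)-P(\Lambda UV)-\Lambda\cdot PU\cdot V.
\end{split}
\end{equation}
So (\ref{rb}) for $Q$ follows from (\ref{rb}) for $P$ and graded commutativity.

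The square of the odd primitive class $r$ is primitive.
Hence the annihilator $S$ of $Hr^2H$ is a subalgebra, and it contains $\Lambda$.
As $D$ is a derivation, $J^\perp=S\cap\ker D$ is a subalgebra too.
Let $U\in J^\perp$.
On homology $P$ deletes an initial $r$, up to sign, and kills the other admissible words.
So it maps $Hr^2H$ into $J$. Therefore $PU\in S$, and thus $QU\in S$.
Finally $DQU=U-U+\Lambda\cdot DU=0$.
\end{proof}

\begin{proposition}
The classes (\ref{qbasis}) form a basis of $J^\perp$.
\end{proposition}

\begin{proof}
They lie in $J^\perp$ by the preceding proposition.
As in \cite{clauwens} we compare them with the classes (\ref{pbasis}).
Let $I$ be the span of the classes (\ref{pbasis}) having $b_i=1$ for some $i\geq1$.
It is stable under $P$ and under multiplication by $N^*$.
It contains $P^2H^*$, and it contains $b\Lambda=bP1$ for $b\in\CALB$.
By (\ref{lam}),
\begin{equation}
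\Lambda\cdot bPV=\pm b\bigl(P^2V-P(\Lambda V)\bigr),
\end{equation}
so induction on the degree gives $\Lambda H^*\subset I$.
Thus $Q$ preserves $I$ and agrees with $P$ on $H^*/I$.
Each class (\ref{qbasis}) is therefore congruent modulo $I$ to the class (\ref{pbasis}) with the same $b_i$.
Hence the classes (\ref{qbasis}) are independent.

To count them, let $W_i$ be the word $s^m$ or $s^mt$ dual to $b_i$.
The rule $(b_0,\dots,b_k)\mapsto W_kr\cdots rW_1rW_0$
is a degree preserving bijection onto the basis in proposition \ref{qhom}.
\end{proof}

This proves part 4 and completes the proof of theorem \ref{main}.

\begin{remark}
The monomorphism conjecture of \cite{np}, also treated in \cite{clauwens}, follows as well.
It concerns the map $H^Q_n(X)\to H^Q_{n+2}(X)$ given by right multiplication by the integral cycle
$\sigma=\sum_jx_jx_{j+1}$.
Since $H_2$ is spanned by $s$ and $r^2$, the cycle $\sigma$ acts on $H/J$ as a multiple of $s$.
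The multiple is nonzero, because the cycle $\sum_j(0,j,j+1)$ pairs nontrivially
with a quandle $3$-cocycle with values in $\FF$, as computed in \cite[\S3]{np}.
Right multiplication by $s$ sends distinct basis words of $H/J$ to distinct basis words,
once $s$ is moved past a final $t$.
For $n\geq2$ the group $H^Q_n(X)$ embeds in $H^Q_n(X;\FF)$ by part 5,
so the map is injective.
\end{remark}

\end{document}
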